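# Consensus with appeal: exact Monte Carlo filters at optimal cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** The factorized Metropolis filter samples a Boltzmann distribution without evaluating the total potential. But any one factor can veto a move, and the acceptance probability becomes exponentially small when factors pull in opposite directions. We let the other factors overrule a veto. The resulting filter satisfies detailed balance exactly and accepts every move with at least $1-\varepsilon$ times the Metropolis probability. If the bounds on the factor changes add up to $\Lambda$, it needs at most $(1-\varepsilon)\Lambda^2/(4\varepsilon)$ factor evaluations per move in equilibrium, to leading order in $\Lambda$, whatever the number of factors. We prove that no filter has a smaller worst-case cost. The best previous exact method needs of order $\Lambda^2/\varepsilon^2$ evaluations. A variant adapts to each move and lowers the average cost to order $\Lambda^2\log^2(1/\varepsilon)$ when the energy changes have a bounded density. We also carry the construction over to the zig-zag algorithm.

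## I. Introduction

A Markov chain can sample the Boltzmann distribution $\pi=\exp(-\beta U)$ of a potential $U=U_1+\dots+U_N$ without ever computing $U$. Tartero and Krauth [1] explain this for the anharmonic oscillator $U_{24}=x^2/2+x^4/4$, by combining the factorized Metropolis filter [2] with thinning [3,4]. They establish the correctness of their algorithms. In this paper, we determine how much of the Metropolis acceptance probability such an algorithm can keep, and at what price.

For a proposed move $x\to x'$, we write

$$
\delta_i=\beta\,[U_i(x')-U_i(x)],\qquad \Delta=\sum_i\delta_i,\qquad |\delta_i|\le m_i,\qquad \Lambda=\sum_i m_i. \tag{1}
$$

The bounds $m_i$ are known without evaluating the factors, and they are the same for the reverse move. With $z^\pm=\max(\pm z,0)$, the Metropolis filter and the factorized filter are

$$
\mathcal P^{\rm Met}=e^{-\Delta^+},\qquad \mathcal P^{\rm fact}=e^{-\sum_i\delta_i^+}. \tag{2}
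$$

The first requires $N$ evaluations. The second accepts only by consensus of all factors, and thinning implements it with at most $\Lambda$ evaluations on average [4–6].

In Ref. [1], the harmonic and the quartic factor always rise and fall together, so the two filters coincide. Let us instead split the oscillator as $U_i=(U_{24}\pm Fx)/N$, with each sign taken by half of the factors. The potential is unchanged. But for large $F$, we find $\mathcal P^{\rm fact}=\exp(-\beta F|x'-x|/2-\Delta/2)$, which is exponentially small. Opposing factors are common, both for interacting particles and for the data points of a Bayesian posterior.

Zhang, Cooper and De Sa [7] showed that more evaluations can make up for this loss. Their exact algorithm, TunaMH, guarantees a fraction $1-\varepsilon$ of the Metropolis spectral gap with

$$
\frac{4\Lambda^2}{\varepsilon\,|\log(1-\varepsilon)|}+\Lambda
$$

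evaluations per move. The growth as $\varepsilon^{-2}$ is a property of the algorithm and not only of its analysis (App. B). They also proved a lower bound of order $(1-\varepsilon)(\Lambda^2+\Lambda)$, and left open both the constant and the dependence on $\varepsilon$. Later work has generalized the method [8] and reduced $\Lambda$ through control variates [9]. A recursive Bernoulli factory reaches Barker's filter at polynomial cost [10]. To our knowledge, the gap between the two bounds has remained open.

We close this gap. Let $C_{\rm opt}$ be the smallest mean number of evaluations per move, in equilibrium, with which an exact filter can guarantee $\mathcal P\ge(1-\varepsilon)\mathcal P^{\rm Met}$ for all instances of Eq. (1). We prove that, for all $\Lambda>0$ and $0<\varepsilon<1$,

$$
\frac{1-\varepsilon}{4\varepsilon}\,\Lambda^2\;\le\; C_{\rm opt}\;\le\;\frac{1-\varepsilon}{4\varepsilon}\,\Lambda\Lambda_*+\frac32\Lambda,
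\qquad \Lambda_*=\min\!\left(2\Lambda,\sqrt{\Lambda^2+6}\right). \tag{3}
$$

The ratio of the two sides tends to one for $\Lambda\to\infty$, at every $\varepsilon$.

Our filter decides sequentially. So do the subsampling tests of Ref. [11], but these are not exact. The closest precursor is the rule of Ball, Branke and Meisel [12], a sequential version of the penalty method [13]. For Gaussian noise of known variance, they accept a move at the first passage of a random walk, and they observe that detailed balance leaves the rejection rule free. Drift-diffusion decisions have been used inside Metropolis chains in a similar way [14], and the gambler's ruin appears in Bernoulli factories [15]. The noise from sampling factors, however, has an unknown and non-Gaussian law. We construct a walk for which first passage remains exact under this noise, and which uses the evaluations optimally.

We first define the filter and prove detailed balance (Sec. II), and then establish Eq. (3) (Sec. III). A refinement is asymptotically optimal for downhill, level and uphill moves at once (Sec. IV). We finally treat the zig-zag algorithm, with which Ref. [1] ends (Sec. V). Longer calculations are collected in App. A. All results are analytical, and we report no simulations.

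## II. From consensus to appeal

In this section, we specify the class of filters and their cost (Sec. II A). We then turn factor evaluations into a stream of votes (Sec. II B), and use this stream to decide on a move (Sec. II C).

### A. Filters and their cost

As in Ref. [7], a *filter* is a randomized procedure without memory of earlier moves. It knows the bounds $m_i$, evaluates changes $\delta_i$ of its choice one after the other, and finally accepts or rejects. For $\delta=(\delta_1,\dots,\delta_N)$, we denote its acceptance probability by $\mathcal P(\delta)$ and its mean number of evaluations by $C(\delta)$. Moves are proposed with symmetric *a priori* probabilities. The filter is *exact* if it satisfies detailed balance for all $\delta$ allowed by the bounds:

$$
\mathcal P(\delta)=e^{-\Delta}\,\mathcal P(-\delta). \tag{4}
$$

It is *$\varepsilon$-faithful* if, in addition,

$$
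\mathcal P(\delta)\ge(1-\varepsilon)\,e^{-\Delta^+}. \tag{5}
$$

Because of Eq. (4), it suffices to check Eq. (5) for $\Delta\le0$.

A faithful filter keeps a fraction $1-\varepsilon$ of every probability flow of the Metropolis chain. It therefore keeps that fraction of the Dirichlet form and of the spectral gap. Conversely, for a system with two states, the ratio of the gaps equals $\mathcal P/\mathcal P^{\rm Met}$. Equation (5) is thus equivalent to the guarantee studied in Ref. [7].

In equilibrium, a move and its reverse are proposed in the ratio $1:e^{-\Delta}$. The long-run cost per move is therefore the average of

$$
\overline C(\delta)=\frac{C(\delta)+e^{-\Delta}C(-\delta)}{1+e^{-\Delta}}. \tag{6}
$$

The quantity $C_{\rm opt}$ in Eq. (3) is the smallest bound on $\overline C$ that $\varepsilon$-faithful filters can guarantee for all $N$, all bounds with sum $\Lambda$, and all $\delta$.

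### B. Collecting votes

We call factors to vote at the times of a Poisson process of rate $\Lambda$. Factor $i$ is chosen with probability $m_i/\Lambda$, for example with Walker's method [16], and each call costs one evaluation. Under *free voting*, the factor vetoes with probability $\delta_i^+/m_i$, supports the move with probability $\delta_i^-/m_i$, and otherwise abstains. Under *forced voting*, it vetoes with probability $(1+\delta_i/m_i)/2$ and otherwise supports the move (see Alg. 1).

```
procedure vote
  input t                                (time of the previous call)
  t ← t − log ran(0,1) / Λ
  choose i with probability m_i / Λ, and evaluate δ_i
  free:    Υ ← ran(0, m_i);     veto if Υ < δ_i, support if Υ < −δ_i
  forced:  Υ ← ran(−m_i, m_i);  veto if Υ < δ_i, else support
  output t and the vote
```
**Algorithm 1:** `vote`. One call of a factor.

The veto times $A_1<A_2<\dots$ and the support times $B_1<B_2<\dots$ form independent Poisson processes. Their rates are $a=\sum_i\delta_i^+$ and $b=\sum_i\delta_i^-$ for free voting, and $a=(\Lambda+\Delta)/2$ and $b=(\Lambda-\Delta)/2$ for forced voting. In both cases,

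$$
a-b=\Delta,\qquad a+b\le\Lambda,\qquad a\leftrightarrow b\ \text{ for the reverse move}. \tag{7}
$$

The rates are unknown to the algorithm. With free voting, the consensus principle accepts the move if $A_1>1$, which has probability $e^{-a}=\mathcal P^{\rm fact}$.

### C. Appealing a veto

We now allow a veto to be appealed. We fix *depths* $0<\ell_1\le\ell_2\le\dots\le L<\infty$, which may depend on $\Lambda$ but not on $\delta$, and run Alg. 2.

```
procedure appeal
  B_0 ← 0
  for n = 1, 2, ... :
    if A_n > B_{n−1} + 1:  accept and stop
    if B_n > A_n + ℓ_n:    reject and stop
```
**Algorithm 2:** `appeal`. Factors are evaluated only as far in time as the comparisons require. The first comparison is the consensus principle.

To analyze Alg. 2, we picture a walker that starts upward from the height $Y=0$ with unit speed. If it has spent a time $t_+$ going up and a time $t_-$ going down, its height is $Y=t_+-t_-$. It turns down whenever $t_+$ reaches a veto time, and it turns up whenever $t_-$ reaches a support time. Its $n$th peak is at $A_n-B_{n-1}$ and its $n$th trough at $A_n-B_n$. The move is thus accepted when the walker reaches $Y=1$, and rejected when its $n$th descent reaches $Y=-\ell_n$. As the gaps between votes are independent and exponential, the walker performs a telegraph process [17], with turning rates $a$ and $b$.

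With probability at least $e^{-\Lambda(L+1)}$, the walker keeps its direction for a time $L+1$, and it has then stopped. Its lifetime therefore has an exponential tail, which justifies optional stopping below. From now on, $t_\pm$ and $Y$ denote the values at the stop, and $n_+$ and $n_-$ count the downward and upward turns. Acceptance means $n_+=n_-$ and $Y=1$, while rejection means $n_+=n_-+1$ and $Y=-\ell_{n_+}$. Wald's identity gives

$$
\langle n_+\rangle=a\langle t_+\rangle,\qquad \langle n_-\rangle=b\langle t_-\rangle,\qquad a\langle t_+\rangle-b\langle t_-\rangle=1-\mathcal P. \tag{8}
$$

The two clocks $t_+$ and $t_-$ read the *same* stream of calls. The decision is therefore known once the stream has reached the time $\max(t_+,t_-)$. This is a stopping time of the stream, equal to $t_-+1$ on acceptance and to $t_-$ on rejection, so that

$$
C=\Lambda\,\big(\langle t_-\rangle+\mathcal P\big). \tag{9}
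$$

Algorithm 2 is exact for every choice of the depths. To prove this, we note that a stopped path has the density

$$
a^{n_+}\,b^{n_-}\,e^{-at_+-bt_-} \tag{10}
$$

with respect to its turning times. On an accepted path with $n$ turns of each kind, this density equals $e^{-a}(ab)^n e^{-(a+b)t_-}$. The set of accepted paths does not depend on $a$ and $b$. Integrating over this set, we obtain

$$
\mathcal P=e^{-a}\,G(a,b),\qquad G(a,b)=G(b,a)\ge1, \tag{11}
$$

where the path without turns contributes $1$ to $G$. The reverse move is accepted with probability $e^{-b}G(a,b)$, and Eq. (4) follows from $a-b=\Delta$. Equation (11) also shows that, with free voting, Alg. 2 never accepts less often than the factorized filter.

Any exact filter may be used in the lifted Metropolis chain of Ref. [1], whose global balance relies only on Eq. (4). A known term $\delta_0$, such as the logarithm of a Hastings ratio, may be included as one more factor with $m_0=|\delta_0|$. This at most doubles $\Lambda$. Indeed, for $|\delta_0|\ge\Lambda$ the sign of the total change is known. The uphill Metropolis probability is then $e^{\Lambda-|\delta_0|}$ times the probability that forced voting of the $N$ factors gives no veto up to time $2$, and no appeal is needed.

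## III. Appeals of fixed depth

The simplest choice is $\ell_n=L$ for all $n$, with either voting rule. We compute its acceptance probability (Sec. III A) and its cost (Sec. III B). We then show that no filter has a smaller worst-case cost at leading order (Sec. III C).

### A. The acceptance probability

We define

$$
w(s)=\int_0^s e^{\Delta r}\,{\rm d}r,\qquad W(s)=1+a\,w(s),
$$

and, with $s=Y+L$, the function

$$
h_\uparrow=W(s),\qquad h_\downarrow=W(s)-e^{\Delta s} \tag{12}
$$

of the height and the direction of the walker. Since $W'=ae^{\Delta s}$ and $a-b=\Delta$, we have

$$
h_\uparrow'+a(h_\downarrow-h_\uparrow)=0,\qquad -h_\downarrow'+b(h_\uparrow-h_\downarrow)=0 .
$$

Thus $h$ is a martingale along the walk. It starts at $W(L)$, ends at $W(L+1)$ on acceptance, and ends at zero on rejection. It follows that

$$
\mathcal P=\frac{W(L)}{W(L+1)}\;\ge\;\frac{w(L)}{w(L+1)}. \tag{13}
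$$

The right-hand side is the generalized Barker filter of Ref. [18]. For $\Delta\le0$, the function $w$ is concave with $w(0)=0$, so that $\mathcal P\ge L/(L+1)$. The filter is therefore $\varepsilon$-faithful for

$$
L=\frac{1-\varepsilon}{\varepsilon}.
$$

### B. Counting evaluations

Combining Eq. (8) with $\langle Y\rangle=\mathcal P-L(1-\mathcal P)$, we find

$$
\Delta\,\langle t_-\rangle=(1-\mathcal P)(1+aL)-a\mathcal P. \tag{14}
$$

Equation (9) then gives the cost in closed form. For the combination of Eq. (6), it leads to (App. A 1)

$$
\overline C\;\le\;\frac L4\,\Lambda(\Lambda+|\Delta|)\,\frac{\tanh(\Delta/2)}{\Delta/2}+\frac32\Lambda\;\le\;\frac L4\,\Lambda\Lambda_*+\frac32\Lambda. \tag{15}
$$

This is the upper bound in Eq. (3). No individual move has a cost $C$ above twice the right-hand side (App. A 2), so the improvement from $\varepsilon^{-2}$ to $\varepsilon^{-1}$ also holds out of equilibrium.

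### C. A lower bound for all filters

We consider $N$ factors with $m_i=\Lambda/N$. Their changes $\delta_i=\pm\Lambda/N$ are independent, with the plus sign chosen with probability $(1+u)/2$. For $N\to\infty$, the total change $\Delta$ tends to $\Lambda u$ in probability. For each $N$, we take an arbitrary $\varepsilon$-faithful filter. Its acceptance probability and its cost, averaged over this ensemble, are called $p_N(u)$ and $C_N(u)$. We also write

$$
{\rm kl}(p,q)=p\log\frac pq+(1-p)\log\frac{1-p}{1-q},\qquad d(u,u')={\rm kl}\Big(\frac{1+u}2,\frac{1+u'}2\Big).
$$

We may suppose that no factor is evaluated twice. Each evaluation then reveals a fresh coin, whichever factor is chosen. By the chain rule, the relative entropy between the records of the filter under $u$ and under $u'$ is $C_N(u)\,d(u,u')$. Keeping only the final decision cannot increase it. This gives Wald's inequality [19],

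$$
C_N(u)\,d(u,u')\ge{\rm kl}\big(p_N(u),p_N(u')\big). \tag{16}
$$

Exactness forces the filter to respond to a minute bias. The ensemble $u=0$ is symmetric under $\delta\to-\delta$, so that Eq. (4) implies

$$
p_N(0)=\big\langle e^{\Delta}\mathcal P(\delta)\big\rangle_{u=0}=e^{y}\,p_N(u'),\qquad u'=\tanh\frac\Lambda N,\quad y=N\log\cosh\frac\Lambda N . \tag{17}
$$

Here, the weight $e^\Delta$ has been absorbed into the probabilities of the signs. We have $d(0,u')=y/N$ and, for $q\le p$,

$$
{\rm kl}(p,q)=\int_q^p\frac{p-r}{r(1-r)}\,{\rm d}r\ge\frac{(p-q)^2}{2p(1-q)} .
$$

With $p=p_N(0)$, Eq. (16) becomes

$$
C_N(0)\ge\frac Ny\,\frac{p\,(1-e^{-y})^2}{2\,(1-pe^{-y})} .
$$

The right-hand side increases with $p$. For $N\to\infty$, we have $y\to0$ and $Ny\to\Lambda^2/2$, while Eq. (5) gives $\liminf p\ge1-\varepsilon$. We conclude that

$$
\liminf_{N\to\infty}C_N(0)\ge\frac{1-\varepsilon}{4\varepsilon}\,\Lambda^2. \tag{18}
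$$

Because $\Delta\to0$ in this ensemble, the same lower bound holds for the largest value of $\overline C$ (App. A 3). This completes the proof of Eq. (3).

## IV. Giving up early

The lower bound of Eq. (18) comes from moves with $\Delta\approx0$. A move that is clearly uphill need not be followed down to the depth $L\sim1/\varepsilon$. We use the freedom in the depths to abandon such moves early, in the spirit of sequential tests with curved boundaries [20,21] (Sec. IV A). We then bound the cost move by move, from above (Sec. IV B) and from below (Sec. IV C). Voting is forced throughout this section.

### A. Letting the depth grow

We choose a parameter $0<\eta<1$. For all $j=0,1,\dots$ such that $\theta_j<\Lambda$, we set

$$
\theta_j=\varepsilon(1+\eta)^j,\qquad v_j=\frac{\theta_j}\Lambda,\qquad K_j=1+\frac{(j+1)(j+2)(1-e^{-\theta_j})}{\eta\,\varepsilon}.
$$

Each $j$ defines a straight line in $n$ that tests for an energy change of size $\theta_j$. The depth is the lower envelope of these lines, cut off at $L$:

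$$
\ell_n=\min\Big\{L,\ \min_j\frac2{\theta_j}\Big[\log K_j-(n-1)\log(1-v_j^2)\Big]\Big\},\qquad L=\frac1{(1-\eta)\varepsilon}-1. \tag{19}
$$

These depths are positive and nondecreasing, so the filter is exact. Let us prove that it is $\varepsilon$-faithful.

We write $\mathbb P_v$ for the law of the stopped path when $\Delta=\Lambda v$. By Eq. (10), its density with respect to $\mathbb P_0$ is

$$
R_v=(1+v)^{n_+}(1-v)^{n_-}e^{-\Lambda vY/2}.
$$

On a path rejected in round $n$, this reads

$$
R_v=(1+v)(1-v^2)^{n-1}e^{\Lambda v\ell_n/2}. \tag{20}
$$

For $v\le0$, Eq. (20) is at most one. Downhill moves are thus rejected no more often than level moves, and it remains to show that $\mathbb P_0(\text{reject})\le\varepsilon$.

A rejection at depth $L$ is also a rejection for the filter of Sec. III. Under $\mathbb P_0$, it has probability at most $1/(L+1)=(1-\eta)\varepsilon$. For a rejection on line $j$, we apply detailed balance at $\Delta=\theta_j$:

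$$
1-e^{-\theta_j}=\mathbb P_{v_j}(\text{reject})-e^{-\theta_j}\mathbb P_{-v_j}(\text{reject})=\int_{\text{reject}}\big(R_{v_j}-e^{-\theta_j}R_{-v_j}\big)\,{\rm d}\mathbb P_0 .
$$

By Eq. (20), the integrand is nonnegative. It is at least $K_j-1$ when line $j$ attains the minimum in Eq. (19), because then $R_{v_j}=(1+v_j)K_j$ and $R_{-v_j}\le1$. A rejection on line $j$ therefore has probability at most

$$
\frac{1-e^{-\theta_j}}{K_j-1}=\frac{\eta\,\varepsilon}{(j+1)(j+2)} .
$$

These terms add up to at most $\eta\varepsilon$, which proves the claim.

### B. The cost of each move

The filter stops no later than the one with the fixed depth $L$ of Eq. (19), so the bounds of Sec. III B remain valid. In particular,

$$
C\le\frac{\Lambda^2}{4(1-\eta)\varepsilon}+\frac32\Lambda\qquad(\Delta=0). \tag{21}
$$

For a downhill move, Eq. (8) and $t_+\le t_-+1$ give $|\Delta|\langle t_-\rangle\le a$. By Eq. (9),

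$$
C\le\frac{\Lambda(\Lambda+|\Delta|)}{2|\Delta|}\qquad(\Delta<0). \tag{22}
$$

For an uphill move, the line with $\theta_j$ just below $\Delta$ stops the walker quickly. In App. A 4, we show that

$$
C\le\Lambda+\frac{2\Lambda(\Lambda+\Delta)}{(1-\eta^2)\Delta^2}\,\big(1-e^{-\Delta}+\varepsilon\big)\,(1+\log K)\qquad(\Delta>\varepsilon), \tag{23}
$$

where

$$
K=1+\frac{4(1-e^{-\Delta})}{\eta^3\varepsilon}\,\log^2\frac{e\Delta}\varepsilon .
$$

Only moves with $|\Delta|$ of order $\varepsilon$ or less cost as much as $\Lambda^2/\varepsilon$. Suppose that the bounds of all proposed moves add up to at most $\Lambda$, and that the law of $\Delta$ has a density of at most $\rho_0$ on $[-1,1]$. For $\eta=1/2$, the mean cost per move is then (App. A 5)

$$
\mathcal O\big(\Lambda+(1+\rho_0)\,\Lambda^2\log^2(e/\varepsilon)\big), \tag{24}
$$

with a universal implied constant. In contrast, TunaMH fixes its batch size before it sees any factor, and pays of order $\Lambda^2/\varepsilon^2$ for every move.

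### C. Matching lower bounds

We return to the ensembles of Sec. III C and to arbitrary $\varepsilon$-faithful filters. Let $0<\Delta<\Lambda$ and $u=\Delta/\Lambda$, with $e^{-\Delta}\le1-\varepsilon$. Equation (4) gives $\limsup p_N(u)\le e^{-\Delta}$. Equation (5) gives $\liminf p_N(0)\ge1-\varepsilon$, and the same for $p_N(-u)$. The function ${\rm kl}$ grows when its arguments move apart, so that Eq. (16) yields

$$
\liminf_{N\to\infty}C_N(u)\ge\frac{{\rm kl}(e^{-\Delta},1-\varepsilon)}{d(u,0)},\qquad
\liminf_{N\to\infty}C_N(-u)\ge\frac{{\rm kl}(1-\varepsilon,e^{-\Delta})}{d(-u,u)}. \tag{25}
$$

For $\varepsilon\to0$, the two numerators behave as $(1-e^{-\Delta})\log(1/\varepsilon)$ and $\Delta$. For small $u$, the two denominators behave as $u^2/2$ and $2u^2$. With $\eta=1/\log(1/\varepsilon)$, the upper bounds (21)–(23) have the same leading terms as the lower bounds (18) and (25). One filter, which does not know $\Delta$, thus attains all three optimal costs of Table I. Integrating Eq. (25) shows that the squared logarithm in Eq. (24) is also necessary (App. A 5).

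| Move | Optimal number of evaluations |
|---|---|
| $\Delta<0$ | $\Lambda^2/(2\lvert\Delta\rvert)$ |
| $\Delta=0$ | $\Lambda^2/(4\varepsilon)$ |
| $\Delta>0$ | $2\Lambda^2(1-e^{-\Delta})\log(1/\varepsilon)/\Delta^2$ |

**Table I:** Cost of an $\varepsilon$-faithful decision among many factors. The ratio of upper to lower bound tends to one when, at fixed $\Delta$, first $\varepsilon\to0$ and then $\Lambda\to\infty$.

## V. Appeals in continuous time

In the zig-zag algorithm [22], a particle at $x$ moves with velocity $\sigma=\pm1$, and reverses it at a rate $\lambda(x,\sigma)$. Opposing factors then cause superfluous reversals instead of rejections. We remove these up to a prescribed rate (Sec. V A) and determine the cost of doing so (Sec. V B).

### A. Overruling a reversal

We now let $\delta_i=\sigma\beta U_i'(x)$, for continuously differentiable factors, and keep the rest of the notation of Eq. (1). For continuous rates, the process leaves $\pi$ invariant, with both velocities equally likely, if

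$$
\lambda(x,\sigma)-\lambda(x,-\sigma)=\Delta \tag{26}
$$

(see Ref. [22], Theorem 2.2). The smallest solution is $\lambda=\Delta^+$. The bounded factorized zig-zag algorithm of Ref. [1] calls factors at the rate $\Lambda$, with free voting, and reverses at every veto. It has $\lambda=a$, which may exceed $\Delta^+$ by as much as $\Lambda/2$.

We keep this algorithm, but submit each veto to Alg. 3. During the appeal, the particle and its clock are frozen, and a fresh stream of free votes is drawn at $(x,\sigma)$.

```
procedure appeal-reversal
  A_0 ← 0
  for n = 1, 2, ... :
    if B_n > A_{n−1} + L:  σ ← −σ and stop     (the veto stands)
    if A_n > B_n:          stop                (the veto is overruled)
```
**Algorithm 3:** `appeal-reversal`. Decision on a veto in the zig-zag algorithm.

The walker now starts downward from $Y=0$. The veto stands if the walker reaches $-L$ before it returns to zero. By the martingale of Eq. (12), this has probability $r=e^{\Delta L}/W(L)$. Exchanging $a$ and $b$ turns $W(L)$ into $e^{-\Delta L}W(L)$. The reversal rates for the two velocities are therefore

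$$
\lambda=\frac{a\,e^{\Delta L}}{W(L)},\qquad \tilde\lambda=\frac b{W(L)}. \tag{27}
$$

They are continuous in $x$. They also satisfy Eq. (26), because $\Delta\,W(L)=ae^{\Delta L}-b$. For $\Delta\ge0$, we have $\tilde\lambda\le b/(1+aL)\le1/L$. With $L=1/\gamma$, we thus obtain an exact zig-zag process with

$$
\Delta^+\le\lambda\le\Delta^++\gamma \tag{28}
$$

for any $\gamma>0$, however strongly the factors oppose each other. In higher dimensions, the same rule applies to each coordinate.

### B. The cost of a straight path

Averaged over the two velocities, the number of evaluations per unit time at $x$ is at most (App. A 6)

$$
\frac{\Lambda(\Lambda+|\Delta|)}{4\gamma}+\frac32\Lambda. \tag{29}
$$

Near a balance of forces, the leading term $\Lambda^2/(4\gamma)$ cannot be improved. To show this, we consider any rule that draws candidate events at a rate $\nu$ independent of $\delta$. At each candidate, it evaluates factors at the current position and decides whether to reverse. We suppose that Eqs. (26) and (28) hold for all $\delta$.

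In the ensembles $\pm u$ of Sec. III C, with $u>0$, let $\lambda_\pm$ be the mean reversal rates and $c_\pm$ the mean costs per unit time. Then $\lambda_+-\lambda_-=\Lambda u$, and $\limsup_N\lambda_-\le\gamma$. We apply Eq. (16) in both directions to the reversal probabilities $\lambda_\pm/\nu$. As ${\rm kl}(p,q)+{\rm kl}(q,p)\ge(p-q)\log(p/q)$, this gives

$$
(c_++c_-)\,d(u,-u)\ge\Lambda u\,\log\Big(1+\frac{\Lambda u}{\lambda_-}\Big).
$$

With $d(u,-u)=2u\,{\rm artanh}\,u$, we arrive at

$$
\liminf_{N\to\infty}\frac{c_++c_-}2\ge\frac{\Lambda\log(1+\Lambda u/\gamma)}{4\,{\rm artanh}\,u}\;\xrightarrow[u\to0]{}\;\frac{\Lambda^2}{4\gamma}. \tag{30}
$$

## VI. Conclusion

The consensus principle is the first step of a longer decision, in which supporting factors may overrule vetoes. This decision is exact, and it recovers the Metropolis acceptance probability up to any factor $1-\varepsilon$ without computing the total potential. Its worst-case cost in equilibrium is optimal for large $\Lambda$, including the constant. With growing depths, its average cost is polylogarithmic in $1/\varepsilon$ when the energy changes have a bounded density.

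Our lower bounds concern many factors, described only by their bounds, and procedures without memory between decisions. They do not exclude gains from stored evaluations, from smoothness, or from changes $\delta_i$ that are much smaller than their bounds. For the most expensive single move, as opposed to the equilibrium cost, we have determined the leading constant only within a factor of two. Finally, we have optimized the decision for a given proposal. The best choice of $\varepsilon$ and of the step size in an application is a separate question.

## Appendix A: Mathematical details

A tilde denotes the reverse move, so that $\mathcal P=e^{-\Delta}\tilde{\mathcal P}$. Identities obtained after division by $\Delta$ extend to $\Delta=0$, as all averages are continuous in $a$ and $b$.

### 1. The equilibrium cost

For the reverse move, Eq. (14) multiplied by $e^{-\Delta}$ reads

$$
-\Delta\,e^{-\Delta}\langle\tilde t_-\rangle=(e^{-\Delta}-\mathcal P)(1+bL)-b\mathcal P .
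$$

Subtracting this from Eq. (14), we find

$$
\Delta\big(\langle t_-\rangle+e^{-\Delta}\langle\tilde t_-\rangle\big)=(1+aL)-e^{-\Delta}(1+bL)-\Delta(L+1)\mathcal P .
$$

By symmetry, we may take $\Delta\ge0$. With $\tau=\tanh(\Delta/2)$, Eqs. (6) and (9) then give

$$
\frac{\overline C}\Lambda=\Big(1+\frac{a+b}2L\Big)\frac\tau\Delta+\frac{L\tau}2+\frac{1-\tau}2\Big[L(1-\tilde{\mathcal P})+\tilde{\mathcal P}\Big].
$$

The reverse move is not uphill, so that $1-\tilde{\mathcal P}\le1/(L+1)$ and the square bracket is at most $2$. Together with $\tau/\Delta\le1/2$ and $a+b\le\Lambda$, this proves the first inequality of Eq. (15).

For the second inequality, let $z=\Delta/2$. We need $(\Lambda+2z)\tanh(z)/z\le\Lambda_*$. The bound $2\Lambda$ follows from $\Delta\le\Lambda$. A comparison of power series gives $\sinh(z)/z\le e^{z^2/6}$, and hence

$$
z^2\coth^2z=z^2+\frac{z^2}{\sinh^2z}\ge1+\frac{2z^2}3 .
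$$

The bound $\sqrt{\Lambda^2+6}$ then follows from the Cauchy–Schwarz inequality $\Lambda+2z\le\sqrt{\Lambda^2+6}\,\sqrt{1+2z^2/3}$.

### 2. The cost of a single move

For $\Delta\ge0$, Eq. (6) gives $C\le2\overline C$. For $\Delta<0$, we insert Eq. (13) into Eq. (14) and obtain

$$
|\Delta|\langle t_-\rangle=\frac a{W(L+1)}\Big[1+a\,w(L)-(1+aL)\,e^{\Delta L}w(1)\Big].
$$

Since $w(L)\le L$ and $w(1)\ge e^{\Delta}$, the bracket is at most

$$
(1+aL)\big(1-e^{\Delta(L+1)}\big)=(1+aL)\,|\Delta|\,w(L+1).
$$

Thus $\langle t_-\rangle\le1+aL$. As $a\le\Lambda/2$ for a downhill move, $C\le L\Lambda^2/2+2\Lambda$. This is below twice the right-hand side of Eq. (15).

### 3. From the cost to the equilibrium cost

Let $\overline C_{\max}$ be the supremum of $\overline C$ for the filter with $N$ factors. Equation (6) implies $C\le(1+e^\Lambda)\overline C_{\max}$. In the symmetric ensemble $u=0$, the average of $\overline C$ equals that of $C\,[1+\tanh(\Delta/2)]$. Using $\langle|\Delta|\rangle\le\Lambda/\sqrt N$, we obtain

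$$
C_N(0)\le\overline C_{\max}\Big[1+(1+e^\Lambda)\frac\Lambda{2\sqrt N}\Big].
$$

The bound of Eq. (18) therefore also holds for $\liminf_N\overline C_{\max}$.

### 4. The cost of an uphill move

Let $\Delta>\varepsilon$, and choose $j$ with $\theta_j<\Delta\le(1+\eta)\theta_j$. We write $u=\Delta/\Lambda$, $v=v_j$ and $q=1-\mathcal P$. The variable

$$
Z=n_-\log(1-v^2)-\theta_jY/2
$$

is negative on acceptance. On rejection, it is at most $\log K_j$, by Eq. (19). Hence $\langle Z\rangle\le q\log K_j$. Equation (8) gives $\langle n_-\rangle=b\langle t_-\rangle$ and $a\langle Y\rangle=q-\Delta\langle t_-\rangle$, so that

$$
\Big[\frac{\theta_j\Delta}{2a}+b\log(1-v^2)\Big]\langle t_-\rangle\le q\Big(\log K_j+\frac{\theta_j}{2a}\Big).
$$

Here $\theta_j/(2a)=v/(1+u)\le1$. Because $v<u$, we also have

$$
-b\log(1-v^2)\le\frac{\Lambda(1-u)\,v^2}{2(1-v^2)}\le\frac{\Lambda v^2}{2(1+u)} .
$$

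Using $u-v\le\eta u$, the square bracket is therefore at least

$$
\frac{\Lambda\,[u^2-(u-v)^2]}{2(1+u)}\ge\frac{\Lambda(1-\eta^2)u^2}{2(1+u)} .
$$

Faithfulness gives $q\le1-e^{-\Delta}+\varepsilon$. Finally, $\log(1+\eta)\ge\eta/2$ implies $j+2\le(2/\eta)\log(e\Delta/\varepsilon)$, and thus $K_j\le K$. Equation (23) now follows from Eq. (9).

### 5. The average cost

For $\eta=1/2$, App. A 2 and Eqs. (22) and (23) bound the cost by $3\Lambda$ plus a universal constant times

$$
\frac{\Lambda^2}\varepsilon\quad(|\Delta|\le\varepsilon),\qquad
\frac{\Lambda^2}{|\Delta|}\quad(\Delta<-\varepsilon),\qquad
\frac{\Lambda^2\min(\Delta,1)}{\Delta^2}\log\frac{e\Delta}\varepsilon\quad(\Delta>\varepsilon).
$$

For $|\Delta|>1$, these terms are $\mathcal O(\Lambda^2\log(e/\varepsilon))$. Their integral over $[-1,1]$ is $\mathcal O(\Lambda^2\log^2(e/\varepsilon))$. This proves Eq. (24).

Conversely, let $\Lambda>1$, and draw $\Delta=\Lambda u$ uniformly from $(0,1)$. We have $d(u,0)\le u^2$. With $q=1-e^{-\Delta}\ge\Delta/2$, we also have ${\rm kl}(e^{-\Delta},1-\varepsilon)\ge q\log[q/(e\varepsilon)]$. By Fatou's lemma and Eq. (25), the limit inferior of the mean cost of any $\varepsilon$-faithful filter is at least

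$$
\int_{2e\varepsilon}^1\frac{\Lambda^2}{2\Delta}\log\frac\Delta{2e\varepsilon}\,{\rm d}\Delta=\frac{\Lambda^2}4\log^2\frac1{2e\varepsilon}\qquad(2e\varepsilon<1).
$$

### 6. The cost in continuous time

In Alg. 3, we have $t_+\le t_-$, so that an appeal costs $\Lambda\langle t_-\rangle$ evaluations. The difference $n_--n_+$ is one if the veto is overruled and zero if it stands. Hence

$$
b\langle t_-\rangle-a\langle t_+\rangle=1-r,\qquad \langle t_-\rangle-\langle t_+\rangle=Lr .
$$

With $\lambda=ar$, this gives $\Delta\,a\langle t_-\rangle=aL\lambda-a+\lambda$. For the opposite velocity, $-\Delta\,b\langle\tilde t_-\rangle=bL\tilde\lambda-b+\tilde\lambda$. Subtracting and using $\lambda-\tilde\lambda=a-b=\Delta$, we find

$$
a\langle t_-\rangle+b\langle\tilde t_-\rangle=L(a+\tilde\lambda).
$$

Appeals start at the rates $a$ and $b$ for the two velocities. The mean cost per unit time is therefore $\Lambda+\Lambda L(a+\tilde\lambda)/2$. For $\Delta\ge0$, we have $a\le(\Lambda+\Delta)/2$ and $L\tilde\lambda\le1$, which yields Eq. (29).

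## Appendix B: The batch size of TunaMH

TunaMH makes $\chi\Lambda^2+\Lambda$ evaluations on average, where $\chi$ is a parameter [7]. Consider a level move with $\delta_i=\pm m_i$, where each sign carries half of the total weight $\Lambda$. The algorithm then accepts with probability $\langle\min(1,e^X)\rangle$, where

$$
X=-(M_+-M_-)\log\Big(1+\frac1{\chi\Lambda}\Big).
$$

Here, $M_+$ and $M_-$ are independent Poisson variables with means $(\chi\Lambda^2+\Lambda)/2$ and $\chi\Lambda^2/2$. For $\Lambda\to\infty$, the variable $X$ becomes Gaussian, with mean $-1/(2\chi)$ and variance $1/\chi$. The acceptance probability thus tends to ${\rm erfc}(1/\sqrt{8\chi})$. For small $\varepsilon$, it reaches $1-\varepsilon$ only at $\chi\simeq1/(2\pi\varepsilon^2)$.
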